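\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\begin{center}
{\Large\bf Perturbative SO(10) Unification\\ without Doublet--Triplet Tuning}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a supersymmetric $SO(10)$ model that contains, besides three
${\bf 16}$'s, only
$\{{\bf 1}+{\bf 10}+{\bf 16}+{\bf\overline{16}}+{\bf 45}\}$ and splits the
Higgs doublets from the colour triplets without tuning. These fields
contribute $b_{Higgs}=13$ to the beta function, compared with $14$ in the
minimal perturbative model of Chang et al., which assumes the splitting, and
$18$ in the Barr--Raby sector, which explains it. The coloured
pseudo-Goldstone multiplets that usually call for a second spinor pair become
first-family quarks. For the general superpotential allowed by abelian
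symmetries and six spurions, the massless spectrum is that of the MSSM to all
orders in $1/M_P$. The model can reproduce all fermion masses and mixings,
with one massless neutrino, and has no renormalizable baryon number violation
in the supersymmetric limit. We also prove that $13$ is the smallest untuned
value when the adjoint points along $B-L$.
\end{abstract}

\section{Introduction}

Supersymmetric (SUSY) $SO(10)$ accounts for the quantum numbers of a family,
for small neutrino masses, and for the meeting of the gauge couplings of the
minimal supersymmetric standard model (MSSM) at $M_G\simeq2\times10^{16}$
GeV. With large Higgs representations, however, the unified coupling diverges
below the reduced Planck mass $M_P$. Chang, Fukuyama, Keum, Kikuchi and
Okada~\cite{CFKKO} therefore proposed to look for the realistic model with
the smallest Higgs contribution $b_{Higgs}$ to the beta function. Their
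candidate was
$\{2\times{\bf 10}+{\bf 16}+{\bf\overline{16}}+{\bf 45}\}$, with
$b_{Higgs}=14$.

That model has three difficulties. Its renormalizable Higgs superpotential
leaves $SU(5)$ unbroken~\cite{DP}. Its mass matrices are of the
${\bf 10}+{\bf 120}$ type, for which a later fit was
unsatisfactory~\cite{LKG}. Finally, the lightness of the Higgs doublets is
assumed. Higher-dimensional operators can remove the first two difficulties,
and one ${\bf 10}$ is then enough if the doublet mass is
fine-tuned~\cite{WW}.

The third difficulty has been more expensive. The Dimopoulos--Wilczek
mechanism~\cite{DW} needs an adjoint vacuum expectation value (VEV) along
$B-L$. A direct coupling to the spinors disturbs this direction. Without such
a coupling, light coloured pseudo-Goldstone multiplets spoil
unification~\cite{BB95,BR}. Barr and Raby~\cite{BR} made them heavy with a
second spinor pair, and their sector was later stabilized to all
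orders~\cite{Maekawa,BPT}. It has $b_{Higgs}=18$ and has been described as
the minimal untuned choice~\cite{BB02}. Dvali and Pokorski~\cite{DP} placed
the light doublets in spinors, using several adjoints.
Tavartkiladze~\cite{Tav} obtained them as pseudo-Goldstone modes of the
rank-breaking spinors, again with all coloured modes heavy.

We ask how small $b_{Higgs}$ can be under the following requirements.\\
(1) There is a SUSY vacuum whose massless spectrum is exactly that of the
MSSM, and the gauge couplings unify.\\
(2) The unified coupling stays perturbative up to $M_P$.\\
(3) The superpotential can reproduce the fermion masses and mixings.\\
(4) The massless spectrum is not tuned. If a product of superfields occurs in
the superpotential, all its $SO(10)$ contractions occur with independent
coefficients, and the spectrum persists on an open set of these coefficients.

For an adjoint VEV along $B-L$ the answer is $13$. We show that making the
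coloured modes heavy costs $b_{Higgs}\geq16$, and we go below this value by
using them as quarks. Several ingredients are known. We use a sliding
singlet~\cite{Witten,MY} coupled to a spinor without a VEV~\cite{BR}. Such a
coupling, quadratic in an adjoint along $I_{3R}$, appears in~\cite{BB02},
where it makes doublets heavy. Our doublets are light for the same
group-theoretical reason as in~\cite{Tav}, and the idea of quarks in
Goldstone supermultiplets goes back to~\cite{BLPY}. What is new, to our
knowledge, is the removal of the second spinor pair, the resulting model, and
the proof of its minimality.

\section{Perturbativity and the Higgs content}

At one loop the unified coupling obeys
\begin{equation}
\frac{d\alpha_G^{-1}}{d\ln\mu}=-\frac{b}{2\pi}\;,\qquad b=-18+b_{Higgs}\;.
\end{equation}
We include in $b_{Higgs}$ every chiral multiplet other than three
${\bf 16}$'s, so vector-like matter is also counted. The representations
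${\bf 10}$, ${\bf 16}$, ${\bf 45}$ and ${\bf 54}$ contribute $1$, $2$, $8$
and $12$, and larger ones contribute at least $28$~\cite{Slansky}.

Among the small representations, only the ${\bf 45}$ and ${\bf 54}$ contain a
Standard Model (SM) singlet that breaks $SU(5)$. Only the spinors contain one
that lowers the rank, and $D$-flatness requires both a ${\bf 16}$ and a
${\bf\overline{16}}$. With three net families, the ${\bf\overline{16}}$ must
be accompanied by a fourth ${\bf 16}$. Hence
\begin{equation}
b_{Higgs}\geq 8+2+2=12\;.
\end{equation}
A model with an adjoint and $b_{Higgs}<16$ therefore consists of one adjoint
$A$, one antispinor $\Cb$, four spinors $\Psi_\alpha$, singlets, and
$b_{Higgs}-12$ vectors.

\section{Classifying the smallest models}

We set $M_P=1$ and name the components of a spinor $Q,u^c,e^c,d^c,L,\nu^c$.
The SM-singlet directions of the adjoint are
$A=i\sigma_2\otimes\mathrm{diag}(a,a,a,a',a')$. Its action $\Ah$ on a spinor
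is normalized to have the eigenvalues
\begin{equation}
\begin{array}{c|cccccc}
 &\nu^c&e^c&L&Q&u^c&d^c\\ \hline
\Ah&3a+2a'&3a-2a'&-3a&a&-a+2a'&-a-2a'
\end{array}
\label{eig}
\end{equation}
The $B-L$ vacuum has $a'=0$ and $a\neq0$. We write $(\Psi\Psi')$ for the
symmetric product of two spinors in the ${\bf 10}$. It vanishes when both
point along $\nu^c$. When only $\Psi'$ does, it is proportional to the
${\bf\overline5}$ of $\Psi$.

Call an operator without vectors \emph{balanced} if it has equally many
${\bf 16}$'s and ${\bf\overline{16}}$'s. Unbalanced operators give neither
tadpoles nor masses. To see this, use the $U(1)_X$ that commutes with
$SU(5)$. The charges are $-5,-1,3$ in the ${\bf 16}$ and $0,\pm4$ in the
${\bf 45}$. The centre of the group makes the imbalance a multiple of four,
so the product of the singlet components has $|X|\geq20$. Two non-singlet
components can change this by at most $16$.

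Now consider a model with $b_{Higgs}<16$ that satisfies (1) and (4) in a
$B-L$ vacuum. Let $C$ be the combination of the $\Psi_\alpha$ that carries
the VEV. We show that\\
(a) the quark doublet $Q_C$ in $C$ is massless;\\
(b) if $b_{Higgs}=12$, it has no up-type Yukawa coupling.

Fix the $U(1)_X$ gauge, and let $\phi$ denote the SM singlets other than
$a'$. On the singlet directions
\begin{equation}
W=W_0(\phi)+a'W_1(\phi)+O(a'^2)\;,
\end{equation}
and the vacuum satisfies $dW_0=0$ and $W_1=0$. Invariants of $A$ alone have
no term linear in $a'$, so only balanced operators containing spinors enter
$W_1$. Each of them has a contraction
$(\Cb\Ah^k\Psi)(\Cb\Psi)\cdots(\Cb\Psi)$, times its singlet factors, which
reduces at $a'=0$ to a non-zero monomial $o(\phi)$. The function $aW_1$ is a
linear combination of these monomials.

Let $\mathcal H_0$ be the Hessian of $W_0$. Differentiating $dW_0=0$ with
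respect to the coefficient of $o$ shows that $do$ lies in the image of
$\mathcal H_0$, and so annihilates its kernel. Since $W_1=0$ in the vacuum,
$dW_1$ annihilates the kernel too. A null vector of $\mathcal H_0$ would thus
be a massless singlet of the full theory, contrary to (1). The critical point
of $W_0$ is therefore isolated.

Suppose that a balanced operator contains spinors, $k\geq2$ adjoints, and
only fields with non-zero VEVs. One of its contractions is
\begin{equation}
\Cb\,\Ah^{k-2}\left(\Ah^2+\tfrac32\tr A^2\right)\Psi\;
(\Cb\Psi)\cdots(\Cb\Psi)\;.
\end{equation}
On $\nu^c$ the large bracket equals $12aa'+O(a'^2)$. A change in this
coefficient leaves $W_0$ and its critical point fixed, but changes the value
of $W_1$ there. This contradicts $W_1=0$, so no such operator occurs.

With the singlets at their VEVs, the balanced terms involving only $C$, $\Cb$
and $A$ then have the form $U(C,\Cb)+\tr[A\,J(C,\Cb)]$, apart from terms in
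$A$ alone. In the vacuum $J$ is $SU(5)$ invariant, so the second term is
proportional to $3a+2a'$, and $W_1=0$ forces $J=0$. By covariance $J$
vanishes on the whole orbit of the spinor VEVs. At fixed $A$, these terms are
therefore constant on that orbit. Its tangent space contains $Q_C$ and
$\overline Q_{\Cb}$, so no mass term connects them. The only other
$\overline Q$ lies in $A$ and can be gauged away. This proves (a).

For (b), note that without vectors $H_u$ must be the doublet in $\Cb$. By
$U(1)_X$ invariance, a coupling $Q_Cu^c_\alpha H_u$ comes from a balanced
operator with $n\geq2$ spinor pairs and some number $k$ of adjoints. It
contains $\Psi_\alpha\Psi_\beta$, and all its factors except possibly
$\Psi_\alpha$ have VEVs. By (4) the contraction
\begin{equation}
(\Psi_\alpha\,\Ah^k\Psi_\beta)\cdot(\Cb\Cb)\;(\Cb\Psi)^{n-2}
\end{equation}
is present. For $n>2$ we may also move $\Ah^k$ into one of the last factors.
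These terms do not shift the vacuum. They produce a mass term $L_\alpha H_u$,
contrary to (1) and (4), except when $n=2$, $\alpha=\beta$ and $k$ is odd.

In the exceptional case, use the rotation
$\mathrm{diag}(1,-1,1,-1,1,-1,1,1,1,-1)$, which reverses $\langle A\rangle$
and exchanges $SU(2)_L$ with $SU(2)_R$. The Yukawa coupling belongs to the
unique invariant of the stabilizer of $\langle A\rangle$ made from the left
and right quark doublets of $\Psi_\alpha$ and the left and right lepton
doublets of $\Cb$. This invariant occurs in
$(\Psi_\alpha\Psi_\alpha)\cdot(\Cb\Cb)$, so it is even under the rotation.
Its coefficient cannot be odd in $a$. This proves (b).

Thus $b_{Higgs}=12$ leaves a massless up-type quark, and every model with
$b_{Higgs}<16$ must use $Q_C$ as a quark doublet of the MSSM.

We now give a model with $b_{Higgs}=13$. It has $b=-5$ and is asymptotically
free, so (2) holds. The four spinors are called $C$, $\chi$ and $\psi_i$
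($i=2,3$). There is one vector $T$ and one singlet $S$. We impose a $Z_2$
under which only $A$ is odd, and the three $U(1)$ symmetries of Table~1. The
latter are broken by six constant spurions, and $W$ is the most general
invariant power series in the fields and spurions~\cite{Seiberg}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccccccc|cccccc|}
\hline
 &$A$&$C$&$\Cb$&$\chi$&$\psi_i$&$T$&$S$&
 $\epsilon_A$&$\epsilon_C$&$\lambda_0$&$\lambda_1$&$\lambda_2$&$\lambda_3$\\
\hline
$R$&7&5&5&51&30&46&14&14&10&0&$-71$&$-60$&$-49$\\
$E$&0&1&$-1$&1&1&$-2$&0&0&0&0&0&$-4$&$-4$\\
$N$&0&0&0&$-1$&0&0&1&0&0&1&1&1&1\\
\hline
\end{tabular}
\caption{Charges of the fields and spurions. The superpotential has
$(R,E,N)=(70,0,0)$.}
\end{table}

The terms with at most one $\chi$ can be listed completely. By $N$
invariance, each $\chi$ comes with one $\lambda_r$ or one $S$, and $S$ has
the charges of $\lambda_0\epsilon_A$. Take an operator with $k$ fields $\psi$
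and $l$ fields $T$. Then $E$ fixes the number of $C$'s minus the number of
$\Cb$'s. After these unpaired spinors are included, the missing $R$ charge is
\begin{equation}
\Delta=r-30k-46l-5\,|2l-k+e|\;,
\end{equation}
with $(r,e)$ given in Table~2. It must be supplied by $A^2$ or $\epsilon_A$,
of charge $14$, and by $\Cb C$ or $\epsilon_C$, of charge $10$. Thus
$\Delta=14x+10y$ with integers $x,y\geq0$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|ccccc|}
\hline
 &$(r,e)$&$(k,l)=(0,0)$&$(1,0)$&$(2,0)$&$(0,1)$&$(1,1)$\\
\hline
no $\chi$&$(70,0)$&{\bf 70}&35&{\bf 0}&{\bf 14}&--\\
$\lambda_0\chi$&$(19,-1)$&{\bf 14}&--&--&--&--\\
$\lambda_1\chi$&$(90,-1)$&85&{\bf 50}&15&39&{\bf 14}\\
$\lambda_2\chi$&$(79,3)$&{\bf 64}&39&{\bf 14}&8&--\\
$\lambda_3\chi$&$(68,3)$&53&{\bf 28}&3&--&--\\
\hline
\end{tabular}
\caption{Values of $\Delta$, with the allowed ones in bold. Dashes, and all
other $(k,l)$, have $\Delta<0$.}
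\end{table}

The only solutions for $\Delta=70$ are $(x,y)=(5,0)$ and $(0,7)$. Hence no
term built from $A$, $C$ and $\Cb$ alone couples the adjoint to the spinors.
To all orders,
\begin{align}
W={}&W_A(A)+W_C(C,\Cb)+\Cb F\chi+[CCT]_1+[\psi\psi\Cb\Cb]_0\nonumber\\
&+\lambda_1[\chi\psi T]_1+\lambda_2[\chi\psi\psi C]_1
+\lambda_3[\chi\psi CC]_2+W'\;.
\label{W}
\end{align}
Here $W_A$ has degree five in $(A^2,\epsilon_A)$ and $W_C$ has degree seven
in $(\Cb C,\epsilon_C)$, with arbitrary contractions. The symbol
$[\cdots]_n$ denotes all contractions with $n$ factors of $A^2$ or
$\epsilon_A$. The remainder $W'$ contains the dressed operators
$\chi\psi\Cb\Cb$ and $\chi CCC$, and all terms with two or more $\chi$'s. The
symmetric square of the adjoint shares only the ${\bf 1}$ and ${\bf 210}$
with ${\bf 16}\times{\bf\overline{16}}$, so after rescaling $S$
\begin{equation}
F=S+\lambda_0\left(f_0\,\epsilon_A+f_1\tr A^2+f_2\,\Ah^2\right).
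\label{F}
\end{equation}

\section{Vacuum and mass spectrum}

We look for a vacuum with $\chi=\psi_i=T=0$. The $F$-terms of $A$, $C$ and
$\Cb$ then come only from $W_A$ and $W_C$.

For $A=i\sigma_2\otimes\mathrm{diag}(a_1,\dots,a_5)$, the function $W_A$ is a
symmetric polynomial in the $a_m^2$. Hence
$\partial W_A/\partial a_m=2a_mh(a_m^2)$, where the coefficients of the
polynomial $h$ are symmetric functions. The point $(a,a,a,0,0)$ is stationary
if $h(a^2)=0$, which fixes $a^2/\epsilon_A$. The colour octet, and the two
triplets of $SU(2)_L\times SU(2)_R$, have masses
\begin{equation}
M_8\propto|4a^2h'(a^2)|\;,\qquad M_3\propto|2h(0)|\;.
\end{equation}
These are independent and generically non-zero, as is the mass of the radial
mode.

Similarly, $W_C$ has a stationary point with $\nu^c_C=\overline{\nu^c}_{\Cb}
=v$ and $v^2\propto\epsilon_C$. It gives a mass to the radial mode and a mass
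$\mu_C$ to ${\bf\overline5}_C{\bf 5}_{\Cb}$. By Goldstone's theorem it gives
none to ${\bf 10}_C{\bf\overline{10}}_{\Cb}$. All $D$-terms vanish.

The last condition is $\partial W/\partial\chi=\langle\Cb\rangle F=0$. It
fixes $S$ so that $F$ vanishes on $\nu^c$. By Eq.~(\ref{eig}), $\Ah^2$ equals
$9a^2$ on all leptonic components and $a^2$ on all coloured ones. Therefore
\begin{equation}
F=0\ \ \mbox{on }\nu^c,e^c,L\;,\qquad
F=F_q\equiv-8\lambda_0f_2a^2\ \ \mbox{on }Q,u^c,d^c\;,
\label{split}
\end{equation}
whatever the coefficients in Eq.~(\ref{F}) are.

To find the spectrum we use complexified gauge transformations to remove the
$30$ components of $A$ that do not commute with $\langle A\rangle$, the pair
$e^c_C,\overline{e^c}_{\Cb}$, and the relative scale of the two spinor VEVs.
These are the $33$ eaten multiplets. The terms in $W'$ give masses only to SM
singlets. The remaining mass terms involving $Q$, $u^c$ and $e^c$ are
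\begin{equation}
F_q\left(\overline Q_{\Cb}Q_\chi+\overline{u^c}_{\Cb}u^c_\chi\right)
+\overline{e^c}_A\left(M_3e^c_A+x_e\,e^c_\chi\right),
\label{ten}
\end{equation}
where $x_e\propto6\lambda_0f_2av$ comes from varying $\Ah^2$ in $F$. The
fields $Q_C$, $u^c_C$ and one combination $e^c_1$ of $e^c_A$ and $e^c_\chi$
stay massless. Their conjugates are all heavy. They form a chiral
${\bf 10}$ of $SU(5)$, which joins the two in $\psi_2$ and $\psi_3$.

The doublet and triplet mass matrices, with rows $(C,\chi)$ and columns
$(\Cb,T)$, are
\begin{equation}
\mathcal M_D=\begin{pmatrix}\mu_C&m_D\\0&0\end{pmatrix},\qquad
\mathcal M_T=\begin{pmatrix}\mu_C&m_T\\F_q&0\end{pmatrix}.
\label{DT}
\end{equation}
The entries $m_D$ and $m_T$ come from $[CCT]_1$. The rows of
${\bf\overline5}_T$ and ${\bf\overline5}_{\psi_i}$ vanish by Table~2. The
triplet matrix has rank two and the doublet matrix has rank one. The massless
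fields are the three multiplets ${\bf\overline5}_T,{\bf\overline5}_{\psi_i}$
and one pair of Higgs doublets,
\begin{equation}
L_\chi=H_d\;,\qquad \Cb\supset\cos\theta\,H_u\;,\quad
T\supset-\sin\theta\,H_u\;,\quad \tan\theta=\mu_C/m_D\;,
\end{equation}
where phases have been absorbed.

Among the singlets, $S$ appears in just one mass term, $vS\nu^c_\chi$. The
determinant of the singlet mass matrix is therefore $-v^2$ times the
determinant with $S$ and $\nu^c_\chi$ deleted. The latter factorizes into
contributions from $W_A$, from $W_C$, and from the Majorana matrix $M_R$ of
$\nu^c_2,\nu^c_3$ given by $[\psi\psi\Cb\Cb]_0$. It is generically non-zero.

The massless spectrum is thus exactly that of the MSSM, with no flat
direction. We have needed only that certain masses are non-zero, so (4)
holds. The ranks of the mass matrices do not depend on the K\"ahler
potential. In the next two sections we take it to be canonical.

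\section{Gauge coupling unification}

Let $M_X$ be the mass of the $SU(5)$ gauge bosons, and let $pM_X$, with
$p\sim v/a$, be that of the gauge bosons with the quantum numbers of $e^c$.
The adjoint and spinor contributions add in quadrature, so the vector
multiplets of type $K=Q,u^c,e^c$ have~\cite{BPT}
\begin{equation}
M_{V,K}^2=M_X^2\,(1+p^2,\;4+p^2,\;p^2)\;.
\end{equation}
Before gauge fixing, $\chi$ also couples to the conjugate components of $A$,
with masses $x_K$ proportional to the sum of the eigenvalues of $\Ah$ on
$\nu^c$ and on $K$. These sums are $4a$, $2a$ and $6a$. The eaten direction
must be massless, which gives $|x_Q|=p|F_q|$. The heavy chiral pairs
therefore have masses
\begin{equation}
M_K=|F_q|\left(\sqrt{1+p^2},\;\tfrac12\sqrt{4+p^2},\;\tfrac32p\eta\right),
\qquad \eta=\sqrt{1+M_3^2/|x_e|^2}\;.
\end{equation}

The combinations $3\alpha_2^{-1}-2\alpha_3^{-1}-\alpha_1^{-1}$ and
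$5\alpha_1^{-1}-3\alpha_2^{-1}-2\alpha_3^{-1}$ do not contain $\alpha_G$. In
minimal $SU(5)$ they determine the triplet mass $M_{H_C}$ and the product
$M_G^3\equiv M_X^2M_\Sigma$~\cite{HMY}. The corresponding combinations of
beta coefficients are
\[
\begin{array}{cccccccc}
Q&u^c&e^c&d^c&L&({\bf 3},{\bf 2})_{-5/6}&\mbox{octet}&\mbox{triplet}\\ \hline
24/5&-18/5&-6/5&-12/5&12/5&0&-6&6\\
-12&6&6&0&0&12&-6&-6
\end{array}
\]
Complex representations are counted in pairs, and a massive vector multiplet
counts $-2$ times a chiral pair. Summing over our spectrum gives the one-loop
unification conditions
\begin{align}
M_{H_C}&=\left[\frac{3\eta\,(1+p^2)^2}{16\,p\,(4+p^2)^{3/2}}\right]^{1/2}
\frac{|F_q\,m_T|}{\sqrt{|\mu_C|^2+|m_D|^2}}
\left(\frac{M_8}{M_3}\right)^{5/2},\label{u1}\\
M_G^3&=\left[\frac{4p\sqrt{4+p^2}}{3\eta\,(1+p^2)}\right]^{1/2}
M_X^2\sqrt{M_8M_3}\;.\label{u2}
\end{align}
The left-hand sides are the values inferred from low-energy data. In the
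regime of interest $\eta\simeq1$, and the two equations can be solved for
$M_8$ and $M_3$. This completes requirement (1).

The scales can be estimated for coefficients of order one. Then
$M_{3,8}\sim a^8$ and $M_X\sim0.7a$, and Eq.~(\ref{u2}) gives
\begin{equation}
a\sim0.25\;,\qquad M_X\sim4\times10^{17}\ {\rm GeV}\;,\qquad
M_{3,8}\sim4\times10^{13}\ {\rm GeV}\;.
\end{equation}
The light octet and triplet raise the unification scale to the string scale,
as in~\cite{BFY}. A ratio $M_3/M_8$ of two to four allows
$|F_q|\sim10^{17}$ GeV for $M_{H_C}\sim10^{15}$--$10^{16}$ GeV, an effect
known in $SU(5)$~\cite{BPS}.

\section{Fermion mass matrices and data fitting}

We label the light fields $Q_C$, $u^c_C$, $e^c_1$, $d^c_T$ and $L_T$ by the
family index $1$, and use $i,j=2,3$ and $J=1,2,3$. Define
\begin{equation}
\Pi_\ell=\frac{\Ah^2-a^2}{8a^2}\;,\qquad \Pi_q=1-\Pi_\ell\;,\qquad
P=1+\frac{A^2}{a^2}\;.
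\end{equation}
In the vacuum these project onto the leptons of a spinor, the quarks of a
spinor, and the doublets of a vector. Since $a^2$ is a fixed multiple of
$\epsilon_A$, each of them, multiplied by $\epsilon_A$, is an allowed
insertion in Eq.~(\ref{W}). Up to signs that play no role, the two doublets
of $(\Psi\Psi')$ are
\begin{equation}
Qu^{c\prime}+L\nu^{c\prime}+(\Psi\leftrightarrow\Psi')\;,\qquad
Qd^{c\prime}+Le^{c\prime}+(\Psi\leftrightarrow\Psi')\;,
\label{bil}
\end{equation}
and the scalar product pairs one type with the other.

To establish a fit it is enough to exhibit one choice of contractions. For
the up sector take
\begin{align}
W_u={}&\tfrac12h_{ij}(\psi_i\psi_j)\cdot(\Cb\Cb)
+\tfrac12r_{ij}(\Cb\psi_i)(\Cb\psi_j)\nonumber\\
&+g\,(CC)\cdot T+g'\,(C\,\Pi_qC)\cdot T\;.
\label{Wu}
\end{align}
This gives $m_D=2gv$ and $m_T=(2g+g')v$. In $W_C$ and in the $g$ term, the
product $Q_Cu^c_C$ occurs only in the combination $Q_Cu^c_C+vL_C$. It
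therefore couples to the heavy doublet and not to $H_u$. In the $g'$ term the
projector removes $vL_C$, and a Yukawa coupling survives:
\begin{equation}
Y_u=\begin{pmatrix}-2g'\sin\theta&0\\0&2v\cos\theta\;h_{ij}\end{pmatrix}.
\label{Yu}
\end{equation}
This is how the vector $T$ evades result (b) of Sec.~3. Here and below we
omit the wave-function factors of $Q_C$ and $u^c_C$, which are non-zero and
depend only on $p$.

For the down sector let $V_1=T$ and $V_j=(\psi_jC)/v$, so that $V_J$ contains
$d^c_J$ and $L_J$ at linear order. Take $W'=0$ and
\begin{align}
W_d={}&\left[y_{iJ}\,(\psi_i\,\Pi_\ell\chi)
+y'_{iJ}\,(\chi\,\Pi_\ell\psi_i)\right]\cdot V_J\nonumber\\
&+\frac1v\,(C\,\Pi_\ell\chi)\cdot
\left[y_{1j}\,P\,(\psi_jC)+y'_{1j}\,(\psi_j\,\Pi_qC)\right].
\label{Wd}
\end{align}
The only light doublet in $\Pi_\ell\chi$ is $H_d$. By Eq.~(\ref{bil}), the
$y_{iJ}$ term gives $H_d(Q_id^c_J+e^c_iL_J)$, and the $y'_{iJ}$ term gives
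$H_de^c_iL_J$.

In the second line, $(C\,\Pi_\ell\chi)/v$ reduces to $H_d$. The $y_{1j}$ term
then gives $H_dQ_Cd^c_j$. It has no leptonic part, because $e^c_C$ has been
gauged away and $P$ has no term linear in $e^c_A$. In contrast, varying
$\Pi_q$ gives $\Pi_q\langle C\rangle$ an $e^c$ component proportional to
$(v/a)e^c_A$. The $y'_{1j}$ term therefore gives
$H_d(Q_Cd^c_j+\kappa\,e^c_1L_j)$. Here $\kappa\neq0$, since $x_e\neq0$
implies that $e^c_1$ has a component along $e^c_A$. With rows labelled by $Q$
or $e^c$,
\begin{equation}
Y_d=\begin{pmatrix}0&y_{1j}+y'_{1j}\\ y_{i1}&y_{ij}\end{pmatrix},\qquad
Y_e=\begin{pmatrix}0&\kappa\,y'_{1j}\\
y_{i1}+y'_{i1}&y_{ij}+y'_{ij}\end{pmatrix}.
\label{Yde}
\end{equation}
These are two independent complex matrices, arbitrary except for their $11$
entries.

Now take any diagonal Yukawa matrices $D_u,D_d,D_e$ and any quark and lepton
mixing matrices $V$ and $U$ at the matching scale. Choose $g'$ and $h_{ij}$
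so that $Y_u=D_u$. In the neutrino mass basis, put
\begin{equation}
Y_d=V^*D_d\,U_d\;,\qquad Y_e=U_e\,D_e\,U\;.
\label{fit}
\end{equation}
The unitary matrices $U_d$ and $U_e$ rotate only weak singlets and do not
affect masses or mixings. Choose the first column of $U_d$ to be annihilated
by the first row of $V^*D_d$, and the first row of $U_e$ to annihilate the
first column of $D_eU$. Both $11$ entries then vanish, and Eq.~(\ref{Yde})
can be solved for $y$ and $y'$. All charged fermion masses, mixing angles and
phases are reproduced exactly.

The required coefficients are moderate. For $v\simeq0.3$, a top Yukawa
coupling of $0.5$ needs $h_{33}\simeq0.8$. The entries
$y_{ij}\sim\lambda_2a^2v$ reach $0.02$ for $\lambda_2\sim1$, which suits the
bottom and tau at small $\tan\beta$. Since $g,g'\sim a^2$ and
$\mu_C\sim v^{12}$, Eq.~(\ref{Yu}) gives $y_u\sim v^{11}\sim10^{-6}$, the
right order for the up quark. The other flavour hierarchies are inputs.

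\section{Proton decay}

The model has no matter parity, because $C$ contains both a VEV and light
quarks. Nevertheless, the couplings $u^cd^cd^c$ and $Qd^cL_J$ vanish to all
orders, for arbitrary coefficients in Eq.~(\ref{W}). They cannot come from an
operator containing $\chi$, which has no VEV and whose only light components
are $H_d$ and part of $e^c_1$. They also require two fields from
$\{\psi_i,T\}$. The only such operator without $\chi$ is $\psi\psi\Cb\Cb$,
and $\Cb$ contains no $Q$ or $u^c$.

The only further cubic coupling is $e^c_1LL$. It conserves baryon number, and
it is smaller than the down-type Yukawa couplings by the weight of $e^c_\chi$
in $e^c_1$,
\begin{equation}
\zeta=\frac{M_3}{\sqrt{M_3^2+|x_e|^2}}\lesssim10^{-3}\;,
\end{equation}
where the estimate uses the scales of Sec.~5.

Next consider $QQQL_J$ and $u^cu^cd^ce^c$. By colour antisymmetry the first
needs two different flavours of $Q$, and the second two different flavours of
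$u^c$. Thus $[CCT]_1$ gives neither. Inspection of Eq.~(\ref{W}) shows that
the only contact terms are of the form $u^cu^cd^ce^c_\chi$.

Triplet exchange is governed by $\mathcal M_T^{-1}$. Writing $D$ for the
triplet in a ${\bf 5}$, its entries are
\begin{equation}
\langle D_{\Cb}\,d^c_\chi\rangle=\frac1{F_q}\;,\quad
\langle D_T\,d^c_\chi\rangle=-\frac{\mu_C}{m_TF_q}\;,\quad
\langle D_T\,d^c_C\rangle=\frac1{m_T}\;,\quad
\langle D_{\Cb}\,d^c_C\rangle=0\;.
\end{equation}
For generic coefficients the first entry gives the usual operators, of size
$Y_uY_d/F_q$. Their amplitude is smaller than in minimal $SU(5)$ by a factor
of order $M_{H_C}/|F_q|$, which by Eq.~(\ref{u1}) can be $10^{-1}$ to
$10^{-2}$.

The contractions in Eq.~(\ref{Wd}) do better, in the manner of~\cite{Dvali}.
They give $d^c_\chi$ no coupling to two light fields, so only
$\langle D_T\,d^c_C\rangle$ contributes. The relevant couplings of $D_T$ are
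to $Q_CQ_C$, $u^c_Ce^c_A$ and $u^c_ie^c_\chi$. Those of $d^c_C$ are to
$Q_CL_T$ and $u^c_Cd^c_T$. The products $Q_CQ_CQ_CL_T$ and
$u^c_Cu^c_Cd^c_Te^c_A$ vanish. Hence, at the matching scale,
\begin{equation}
C_{QQQL}=0\quad\mbox{for all flavours}\;,\qquad
C_{u^cu^cd^ce^c}=O(\zeta\,Y_{d,e}/v)\;.
\end{equation}
The second coefficient is at most a few times $10^{-23}\ {\rm GeV}^{-1}$ and
involves only $e^c_1$. Like the cancellation of one decay mode
in~\cite{CFKKO}, this relies on a choice of parameters. It removes all the
$QQQL$ operators, and it is compatible with the exact fit (\ref{fit}).

The operator $QQQH_d$ can occur, but it conserves lepton number. Gauge boson
exchange is negligible at $M_X\sim4\times10^{17}$ GeV.

\section{Neutrino masses}

Let $Y$ be the lower $2\times2$ block of $Y_u$, and define
$\mathcal N_i=\nu^c_i+\cos\theta\,L_iH_u/v$. The neutrino terms of
Eq.~(\ref{Wu}) are
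\begin{equation}
\tfrac12\,\mathcal N^TM_R\,\mathcal N+\mathcal N^TY(LH_u)
-\frac{\cos\theta}{v}\,(LH_u)^TY(LH_u)\;,\qquad M_R=v^2r\;.
\end{equation}
The singlet $\nu^c_\chi$ does not contribute to the see-saw, because $S$ acts
on it as a Lagrange multiplier. Up to an overall sign, the light mass matrix
of $L_2$ and $L_3$ is
\begin{equation}
m_\nu=\langle H_u\rangle^2\,YM_R^{-1}Y+m_0\;,
\end{equation}
where $m_0=O(\langle H_u\rangle^2Y/v)\lesssim10^{-4}$ eV does not depend on
$M_R$. The observed masses follow from
$M_R=\langle H_u\rangle^2\,Y(m_\nu-m_0)^{-1}Y$ with $m_\nu$ diagonal, and the
mixing is supplied by Eq.~(\ref{fit}). This completes requirement (3). The
atmospheric scale needs $r_{33}\sim10^{-3}$, which is a small input
coefficient.

No term of Eq.~(\ref{W}) gives $L_TL_JH_uH_u$, or couples $L_TH_u$ to a
single heavy field. One neutrino is therefore massless at tree level in the
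SUSY limit, for all values of the coefficients.

As in~\cite{CFKKO}, we have left the soft terms unspecified. Without matter
parity they are subject to extra constraints. For example, the symmetries
allow the K\"ahler term
$\lambda_2\lambda_3^*\epsilon_A^*\epsilon_C^*\Cb\psi_i$. With a coefficient
of order one it would induce $\mu_iL_iH_u$ with $\mu_i\sim10^{-3}m_{3/2}$.
The resulting neutrino mass is of order
$(\mu_i/\mu)^2M_Z^2\cos^2\beta/M_{1/2}$~\cite{HS}. For $\mu\sim m_{3/2}$ and
gaugino masses near $100$ TeV, the coefficient should then be below about
$0.1$. This is only an estimate, and we have not carried out a full analysis
of SUSY breaking.

\section{Conclusion}

We have constructed an asymptotically free $SO(10)$ model with
$b_{Higgs}=13$ whose massless spectrum is that of the MSSM without tuning. It
is smaller than the perturbative model of~\cite{CFKKO}, and it has one spinor
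pair and one vector fewer than the Barr--Raby sector. It can satisfy the
unification conditions and reproduce all fermion masses and mixings. For
untuned vacua along $B-L$ we have proved that the value $13$ cannot be
lowered, and that any value below $16$ requires a quark doublet of the MSSM
to lie in the rank-breaking spinor.

The economy has a price. The protecting symmetries are broken by spurions for
which we have given no dynamics, whereas~\cite{Maekawa,BPT} use a
spontaneously broken anomalous $U(1)$. The top mass requires $SO(10)$ to
break near the string scale, and the flavour parameters are fitted rather
than predicted. Whether $b_{Higgs}=12$ can be reached without tuning for
another direction of the adjoint remains open.

\end{document}
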